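\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ppp}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ooo}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Finitely many pressure waves]{Determination of the density and both Lam\'e coefficients by finitely many pressure waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isotropic Lam\'e system in $\R^3$ and the formally determined problem of finding the density and both Lam\'e coefficients from finitely many incident pressure waves. We prove uniqueness among all smooth media, provided that one of the two media has a convex foliation and is suitably illuminated. No smallness is assumed. In particular, finitely many explosions suffice if the pressure metric of such a foliated medium is simple, and four plane waves suffice for every medium near a homogeneous one. We also prove conditional H\"older stability. The proofs use a Carleman estimate with boundary terms on the pressure fronts.
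\end{abstract}
\maketitle

\section{Introduction and main results}

A \emph{medium} is a triple $\mm=(\rho,\lambda,\mu)$ of smooth functions with $\rho>0$, $\mu>0$ and $3\lambda+2\mu>0$. We set
$$
P_{\mm}U=\rho\,\ppp_t^2U-\dv\big(\lambda(\dv U)I+\mu(\nabla U+\nabla U^T)\big).
$$
The wave speeds are $c_P=\sqrt{(\lambda+2\mu)/\rho}>c_S=\sqrt{\mu/\rho}$, and the corresponding metrics are $g_P=c_P^{-2}dx^2$ and $g_S=c_S^{-2}dx^2$.

Let $B\subset\R^3$ be an open ball. All media on $\R^3$ are assumed to equal a fixed constant medium $\mm_0$, with $c_P=1$, outside $B$. An \emph{incident wave} is a plane pressure wave or an explosion:
$$
U^{in}=(t-x\cdot e)_+\,e,\quad |e|=1,\qquad\mbox{or}\qquad
U^{in}=\nabla\frac{(t-|x-y|)_+^2}{|x-y|},\quad y\notin\ooo B.
$$
The total wave $U$ is the solution to
$$
P_{\mm}U=P_{\mm_0}U^{in}\ \mbox{ in }\R^3\times\R,\qquad U=U^{in}\ \mbox{ for }t\ll0. \eqno{(1.1)}
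$$

\noindent{\bf Inverse coefficient problem.}
Choose finitely many incident waves. Determine $\rho,\lambda,\mu$ from the displacements $U_k|_{\ppp B\times\R}$, $k=1,\dots,k_0$.
\medskip

Here both the data and the unknowns depend on three variables. As in seismic exploration, the body is at rest until the wave arrives. The unknowns enter the principal part, so two media generally have different wave fronts.

We need two definitions. Let $O\subset\R^3$ be bounded and open, and let $H$ be the Heaviside function. A \emph{P wave of duration $T$ in $O$} is a solution to $P_\mm U=0$ in $\{x\in O,\ t<\alpha(x)+T\}$ of the form
$$
U(x,t)=V(x,t-\alpha(x))\,H(t-\alpha(x)),
$$
where $\alpha\in C^\infty(\ooo O)$, $V\in C^\infty(\ooo O\times[0,T])$ and
$$
c_P|\nabla\alpha|=1,\qquad V(x,0)=0,\qquad \ppp_sV(x,0)=A(x)\nabla\alpha(x),\quad A(x)\ne0 . \eqno{(1.2)}
$$

Next, fix a point $x$, a vector $\eta\neq0$, and finitely many vectors $N_k$ of length $1/c_P(x)$. For $\xi\ne0$, let $S_k(\xi)$ be the unique vector $N_k+t\xi$ with $t>0$ and length $1/c_S(x)$. It is the slowness of a shear wave converted from the $k$-th pressure wave. We call the family $\{N_k\}$ \emph{admissible for $\eta$} if the following hold.
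\begin{itemize}
\item[(A1)] The origin is interior to the convex hull of the $N_k$, and $N_k\cdot\eta\ne0$ for all $k$.
\item[(A2)] There are $N_j,N_k$, not parallel to $\eta$, with $N_j\cdot\eta>N_k\cdot\eta>0$.
\item[(A3)] For each $\xi\ne0$ with $\xi\cdot\eta\ge0$ there are $N_j,N_k$, not parallel to $\xi$, such that $N_j\cdot\xi\ne N_k\cdot\xi$, $S_j(\xi)\cdot\eta>0$ and $S_k(\xi)\cdot\eta>0$.
\end{itemize}
Admissibility is an open condition, by compactness of the unit sphere. The Example below shows that four vectors can satisfy it.

We set $\vartheta(s)=\sqrt{1+s^2}-1$, and $n_0$ denotes a sufficiently large absolute constant.
\medskip

\noindent{\bf Theorem 1 (local stability).}
{\it Let $U_1,\dots,U_{k_0}$ be P waves of duration $T$ in $O$ for a medium $\mm$ on $\ooo O$. Let $\psi\in C^\infty(\ooo O)$ have positive definite Hessian for both $g_P$ and $g_S$, and let $\{\nabla\alpha_k(x)\}$ be admissible for $\nabla\psi(x)$ at every $x\in\ooo O$. Then there is $\beta>0$, depending only on $O,\mm,\psi,\alpha_k$, with the following property.

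Let $\omega\subset O$ be open, $r_0<r_1$ and $M_0>0$. Assume that
$$
K=\{x\in O\setminus\omega;\ \psi(x)\ge r_0\}\ \mbox{ is compact},\qquad \max_K\psi-r_0<\beta\vartheta(T). \eqno{(1.3)}
$$
Let $\mm'$ be a medium equal to $\mm$ in $\omega$, with P waves $U_k'$ of duration $T$. Suppose that the $C^{n_0}$-norms of $\mm',\alpha_k',V_k'$ are at most $M_0$ and that $|\ppp_sV_k'(x,0)|\ge1/M_0$. Then
$$
\|\mm-\mm'\|_{L^2(O\cap\{\psi>r_1\})}\le Cd^{\gamma},\qquad
d=\sum_k\|U_k-U_k'\|_{L^2(\{x\in\omega,\ t<T+\min(\alpha_k,\alpha_k')\})},
$$
where $C>0$ and $\gamma\in(0,1)$ are independent of $\mm'$ and $U_k'$.}
\medskip

The sources of the waves need not be known. If $\omega$ contains a collar of $\ppp O$ and $r_1<\min\psi$, the estimate holds in all of $O$.

We return to (1.1). The \emph{rays} of $U$ are the unit speed geodesics of $g_P$, parametrized by $t$, which start as rays of $U^{in}$. Let $\alpha(x)$ be the first time at which a ray reaches $x$. We call $x\in\ooo B$ \emph{regular} for $U$ if only one ray reaches $x$ at that time and $x$ is not a focal point of it. In other words, $x$ is not a cut point. The function $\alpha$ is smooth near a regular point.
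\medskip

\noindent{\bf Theorem 2 (global uniqueness).}
{\it Let $U_1,\dots,U_{k_0}$ be the total waves in a medium $\mm$, let $\psi$ be smooth near $\ooo B$, and let $r_0\in\R$. Assume that at each $x\in\ooo B$ with $\psi(x)>r_0$:
\begin{itemize}
\item[(i)] $\nabla\psi\ne0$, and the Hessians of $\psi$ for $g_P$ and $g_S$ are positive definite on $(\nabla\psi)^\perp$;
\item[(ii)] some of the waves for which $x$ is regular have gradients $\nabla\alpha_k(x)$ which form an admissible family for $\nabla\psi(x)$.
\end{itemize}
Let $\mm'$ be any medium, with total waves $U_k'$ for the same incident waves. If $U_k=U_k'$ on $\ppp B\times\R$ for all $k$, then $\mm=\mm'$ in $\ooo B\cap\{\psi>r_0\}$.}
\medskip

No geometric condition is imposed on $\mm'$. The waves in $\mm$ may have caustics, since the subfamily in (ii) can change with $x$.
\medskip

\noindent{\bf Example.}
Let $e_1,\dots,e_4$ be unit vectors whose convex hull contains the origin in its interior. Assume that the triangle $e_1e_2e_3$ has three different side lengths and that $e_4$ is not normal to it. Let $n$ be the unit normal of the triangle with $e_1\cdot n>0$. Then $\{e_k/c_P\}$ is admissible for every $\eta$ which is close to $n$ but not parallel to it.

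Indeed, (A1) and (A2) are immediate. If $\xi\cdot\eta\ge0$, then $S_k(\xi)\cdot\eta>0$ for $k\le3$. If $\xi$ is parallel to one of $e_1,e_2,e_3$, the other two satisfy (A3), because the side lengths differ. If $\xi$ is parallel to none of $e_1,e_2,e_3,n$, the numbers $e_k\cdot\xi$, $k\le3$, are not all equal. For $\xi=n$ we use $e_1$ and $e_4$, noting that $S_4(n)\cdot n>0$ because $c_S<c_P$.
\medskip

\noindent{\bf Corollary (finitely many explosions, four plane waves).}
{\it
\begin{itemize}
\item[(a)] Suppose that (i) holds on $\ooo B$ and that $g_P$ is simple on a closed ball $\ooo{B_1}$ with $B_1\supset\ooo B$. Then there are finitely many explosions on $\ppp B_1$ whose data determine $\mm$ among all media.
\item[(b)] Let $e_1,\dots,e_4$ be as in the Example. The four plane waves with these directions determine every medium in a $C^2$-neighbourhood of $\mm_0$ among all media.
\end{itemize}}

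Much is known when the whole Dirichlet-to-Neumann map is given. Rachele \cite{Ra1,Ra2} treated simple metrics. Under convex foliation conditions, the speeds were determined by Stefanov, Uhlmann and Vasy \cite{SUV}, and the density by Bhattacharyya \cite{Bh} and Zhai \cite{Zh}. See also the recent papers \cite{DDDZ,ISY}. These results use infinitely many sources.

With finitely many measurements, the method of Bukhgeim and Klibanov \cite{BK} determines all three coefficients if the initial displacement is suitably non-degenerate throughout the body; see Imanuvilov, Isakov and Yamamoto \cite{IIY}. That hypothesis excludes incident waves. For incident waves and scalar equations we refer to Romanov \cite{Ro}, to Rakesh and Salo \cite{RS} for potentials, to \cite{MPS} for nearly constant sound speeds, and to \cite{ORS} for rigidity of the Euclidean metric.

The closest work is by Lassas, Ma, Oksanen, Salo and Zhai \cite{LMOSZ}. They solve the problem linearized at $\mm_0$, even for anisotropic perturbations. They also prove that an isotropic medium close to $\mm_0$ equals $\mm_0$ if it has the same data as $\mm_0$ for one pressure wave and one shear wave. To our knowledge, uniqueness of the three coefficients between two general inhomogeneous media was open. The new features here are:
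\begin{itemize}
\item nonlinear uniqueness for $\rho,\lambda,\mu$ together, from finitely many pressure waves in a body initially at rest;
\item no closeness to a homogeneous medium, and no closeness between the two media;
\item geometric assumptions on only one of the media;
\item local H\"older stability with unknown sources.
\end{itemize}

Several ingredients have earlier sources. Cancelling the boundary terms of Carleman estimates between different fronts is the idea of \cite{RS}. Classifying boundary terms by the roots of the conjugated symbol is standard; see \cite{Ta}. Measuring time from the front is common in the ray method \cite{Ro}. Interpolation of quadratic errors and continuation along a foliation are used in \cite{SU1} and \cite{SU2}, respectively. Our main task is to separate three unknowns without losing derivatives. The converted shear waves will control $\rho$ and $\mu$, and the pressure waves will control $\lambda$ with one derivative less.

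Section 2 contains the Carleman estimate for the linearized problem. We prove Theorem 1 in Section 3, and Theorem 2 and the Corollary in Section 4. Section 5 comments on the hypotheses.

\section{Key Carleman estimate and four lemmas}

In this section $O,\mm,\psi,\alpha_k$ are as in Theorem 1, and we often omit $k$. We set $N=\nabla\alpha$ and $\eta=\nabla\psi$. In the variables $x$ and $s=t-\alpha(x)$, the operators $\ppp_t$ and $\nabla$ become $\ppp_s$ and $\nabla-N\ppp_s$. We write $\PP$ for $P_\mm$ in these variables, and $\PP_\theta$ for the same expression with a triple $\theta=(f,l,g)$ in place of $(\rho,\lambda,\mu)$. The distributions $H$ and $\delta$ have the argument $s$. The weight is
$$
\va_\ep(x,s)=\psi(x)+\ep s-\beta\vartheta(s),\qquad 0\le\ep\le\beta\le\tfrac12 ,
$$
where $\beta$ is fixed in Lemma 2. We write $|E|_j$ for the pointwise sum of the moduli of all derivatives of $E$ of order at most $j$.
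\medskip

\noindent{\bf Proposition 1 (Carleman estimate).}
{\it Let $K_1\subset O$ be compact. Let $V_k$ be smooth for $s\ge0$, vanish for $s\ge T$ and satisfy (1.2). There are $M,\tau_0,C>0$ such that the following holds for $\tau\ge\tau_0$ and $\ep=M\tau^{-1/2}$. Let $\theta(x)$ and $w_k(x,s)$, $s\ge0$, be smooth and supported in $K_1$ and $K_1\times[0,T]$, respectively, and let
$$
\PP_k(w_kH)+\PP_{k,\theta}(V_kH)=E_k(x,s)H+E_k'(x)\delta . \eqno{(2.1)}
$$
Then
$$
\|e^{\tau\psi}\theta\|_{L^2}+\sum_k\|e^{\tau\va_\ep}w_k\|_{L^2}\le C\EE,\qquad
\EE=\tau^3\sum_k\big(\sup e^{\tau\va_\ep}|E_k|_3+\sup e^{\tau\psi}|E_k'|_3\big).
$$}

We first reduce the Lam\'e operator to a system with diagonal principal part; compare \cite{EINT}.
\medskip

\noindent{\bf Lemma 1.}
{\it Let $b=(\rho\nabla c_P^2-\nabla\lambda)/(\lambda+\mu)$ and $\NN W=\rot W-b\times W$. Modulo first order operators with time-independent coefficients applied to $W$ and $\NN W$, we have
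$$
(c_P^{-2}\ppp_t^2-\Delta)W\equiv\frac{P_\mm W}{\lambda+2\mu},\qquad
(c_S^{-2}\ppp_t^2-\Delta)\NN W\equiv c_S^{-2}\NN(\rho^{-1}P_\mm W).
$$}

\noindent{\bf Proof.}
We expand
\begin{align*}
P_\mm W={}&\rho\ppp_t^2W-(\lambda+2\mu)\nabla\dv W+\mu\rot\rot W-(\dv W)\nabla\lambda\\
&-2\nabla(W\cdot\nabla\mu)+2(\nabla^2\mu)W-\rot W\times\nabla\mu .
\end{align*}
The first relation follows from $\nabla\dv=\Delta+\rot\rot$. The second is obtained by subtracting
\begin{align*}
\rot(\rho^{-1}P_\mm W)&\equiv(\ppp_t^2-c_S^2\Delta)\rot W-\rho^{-1}(\lambda+\mu)\,b\times\nabla\dv W,\\
b\times\rho^{-1}P_\mm W&\equiv(\ppp_t^2-c_S^2\Delta)(b\times W)-\rho^{-1}(\lambda+\mu)\,b\times\nabla\dv W .\qquad\square
\end{align*}

We refer to these equations as the modes P and S. Let $c_*$ be the speed of the mode and $\kappa=c_*^{-2}-c_P^{-2}$. Thus $\kappa=0$ for P and $\kappa>0$ for S. After conjugation by $e^{\tau\psi}$, the wave operator has the principal symbol
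$$
\pp(\sigma)=\kappa\sigma^2+2(N\cdot\zeta)\sigma-\zeta^2,\qquad \zeta=i\xi-\tau\eta,
$$
where $\sigma$ stands for $\ppp_s$. All dot products are bilinear, and $\zeta^2=\zeta\cdot\zeta$.

We extend the coefficients to $\R^3$ with bounded derivatives and use pseudodifferential operators in $x$ with the parameter $\tau$, in the left quantization $\Op$. The order is measured by $\Lambda=(\tau^2+|\xi|^2)^{1/2}$, and $\Lambda$ also denotes this Fourier multiplier. We use the sharp G\aa rding inequality for systems \cite[Chapter 18]{Ho}: if a Hermitian symbol $a$ of order $0$ is nonnegative, then $\re(\Op(a)h,h)\ge-C\tau^{-1}\|h\|^2$. Here $\|\cdot\|$ is the norm of $L^2(\R^3)$. We further set
$$
\|u\|_0^2=\int_0^\infty e^{2\tau(\ep s-\beta\vartheta(s))}\|u(\cdot,s)\|^2ds,\qquad \|u\|_1=\|\ppp_su\|_0+\|\Lambda u\|_0 .
$$

For covectors $a=(a_0,a')$ and $b=(b_0,b')$, with the $s$-component first, let
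$$
G(a,b)=\kappa a_0b_0+N\cdot(a_0b'+b_0a')-a'\cdot b'.
$$
Put $n_0=(1,0)$ and $n=(\ep,\eta)$. For Cauchy data $(u_0,u_1)$, put $z=(u_1+\tau\ep u_0,\nabla u_0)$ and define the flux
$$
F_\ep(u_0,u_1)=2\re\big(G(n,z)\ooo{G(n_0,z)}\big)-G(n,n_0)\big(G(z,\ooo z)-\tau^2G(n,n)|u_0|^2\big).
$$
For P it does not depend on $u_1$.
\medskip

\noindent{\bf Lemma 2.}
{\it Let $\beta$ be small and $\tau$ large. Let $u$ be smooth for $s\ge0$, have $x$-support in a fixed compact subset of $O$, and decay exponentially in $s$ together with its derivatives. With $u_j=\ppp_s^ju(\cdot,0)$, we have, uniformly in $\ep\in[0,\beta]$,
$$
C^{-1}\tau\|u\|_1^2+\tau\int c_*F_\ep(u_0,u_1)\,dx\le C\big(\|\pp(\ppp_s)u\|_0^2+\|\Lambda u_0\|^2+\|\kappa u_1\|^2\big).
$$}

\noindent{\bf Proof.}
We may take $u$ real. Let $v=e^{\tau(\ep s-\beta\vartheta)}u$ and $\va=\va_\ep$. In this proof $\langle\cdot,\cdot\rangle$, $\nabla$, $\dv$ and $\Box=\dv\nabla$ refer to $\mathbf g=-dt^2+c_*^{-2}dx^2$. Choose $c_0>0$ with $\Hess\psi\ge2c_0c_*^{-2}dx^2$, and set
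$$
k=\Box\va-2c_0,\qquad L_1v=\Box v+\tau^2\langle\nabla\va,\nabla\va\rangle v,\qquad L_2v=-\tau(2\langle\nabla\va,\nabla v\rangle+kv).
$$
Then $\|L_1v+L_2v\|_{L^2}\le C(\|\pp(\ppp_s)u\|_0+\|u\|_1)$. The product rule gives
\begin{align*}
L_1v\,L_2v={}&-\tau\dv X+2\tau(\Hess\va-c_0\mathbf g)(\nabla v,\nabla v)\\
&+2\tau^3(\Hess\va+c_0\mathbf g)(\nabla\va,\nabla\va)v^2+\tau v\langle\nabla k,\nabla v\rangle,
\end{align*}
where
$$
X=(2\langle\nabla\va,\nabla v\rangle+kv)\nabla v-(\langle\nabla v,\nabla v\rangle-\tau^2\langle\nabla\va,\nabla\va\rangle v^2)\nabla\va .
$$
The derivatives of $\va-\psi$ are $O(\beta)$ uniformly for $s\ge0$, and $\nabla\psi\ne0$. Hence, for small $\beta$, the form $\Hess\va-c_0\mathbf g$ and the coefficient of $\tau^3v^2$ are uniformly positive.

We integrate over $s>0$ with the volume $c_*^{-3}dxds$. The dual metric is $-c_*^2G$, so the divergence contributes $\tau\int c_*F_\ep\,dx$ and a term coming from $kv\nabla v$. The latter is bounded by $C(\|\Lambda u_0\|^2+\|\kappa u_1\|^2)$. We conclude by using $2L_1vL_2v\le(L_1v+L_2v)^2$ and taking $\tau$ large. $\square$
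\medskip

From now on $F_\ep$ also denotes its symbol, in which $\nabla u_0$ is replaced by $i\xi u_0$. Define
$$
q=(|\xi|^2-\tau^2|\eta|^2)\eta-2(\xi\cdot\eta)\xi,\qquad\mbox{so that}\qquad \tau q=\re(\zeta^2\ooo\zeta),\quad |q|=|\eta||\zeta^2| .
$$
Substitution in the definition of the flux gives
\begin{align}
F_\ep&=(N\cdot q+2\ep|N\cdot\zeta|^2)|u_0|^2\qquad\mbox{for P},\tag{2.2}\\
\tau F_\ep(1,\sigma)&=2(\re\sigma+\tau\ep)\big(\tau^2(N\cdot\eta+\kappa\ep)^2+(\kappa\im\sigma+N\cdot\xi)^2\big)\quad\mbox{if }\pp(\sigma)=0,\tag{2.3}\\
F_0(1,ib)&=(\kappa b^2+|\xi|^2)(N-\xi/b)\cdot\eta\qquad\mbox{if }\tau=0,\ \pp(ib)=0,\ b\in\R\setminus\{0\}.\tag{2.4}
\end{align}
For (2.3), write $(\sigma,\zeta)=a+ib$ with real covectors and put $r=\re\sigma+\tau\ep$. Then $z=rn_0+ib$ and $\tau n=rn_0-a$, while $\pp(\sigma)=0$ means $G(a,a)=G(b,b)$ and $G(a,b)=0$.

We now rewrite (2.1). Its coefficient of $\delta'$ shows that $w(x,0)$ is parallel to $N$. Therefore $\NN(wH)=yH$ with $y$ smooth. We set
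$$
Y_P=e^{\tau\psi}\ppp_s(wH),\qquad Y_S=e^{\tau\psi}\ppp_s(yH),
$$
$$
\Theta_P=\Lambda e^{\tau\psi}(f,l,g),\qquad \Theta_S=(\Lambda^2e^{\tau\psi}f,\ \Lambda e^{\tau\psi}l,\ \Lambda^2e^{\tau\psi}g).
$$
By (1.2),
$$
\PP_\theta(VH)=A\big(f-(l+2g)|N|^2\big)N\delta+W H,
$$
where $W$ is of first order in $\theta$. Up to terms without derivatives of $\theta$,
$$
W(x,0)=A\big(|N|^2\nabla l+2(N\cdot\nabla g)N\big).
$$
The coefficient of $\delta$ is parallel to $N$, so $\NN(\rho^{-1}\PP_\theta(VH))$ contains no $\delta'$. Comparing the coefficients of $\delta'$ in the mode S, we find
$$
\kappa y(x,0)=-\mu^{-1}N\times E'. \eqno{(2.5)}
$$
Moreover $l$ enters $\PP_\theta$ only through a gradient in the original variables, and on gradients $\NN\rho^{-1}$ acts as an operator of order zero. Hence Lemma 1 gives, in each mode,
$$
\pp(\ppp_s)Y=J_0\Theta\,\delta+J_1\Theta\,\delta'+J_2(s)\Theta\,H+QY_P+Q'Y_S+e^{\tau\psi}\Big(\mathsf eH+\sum_{j=0}^2\mathsf e_j\delta^{(j)}\Big). \eqno{(2.6)}
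$$
The operators $J_0,J_1,J_2(s)$ have orders $0,-1,0$. The operators $Q,Q'$ have the form $B_1+B_0\ppp_s$, where $B_i$ always denotes an $s$-independent operator of order $i$. The functions $\mathsf e$ and $\mathsf e_j$ are linear in derivatives of $E,E'$ of order at most $2$ and $2-j$, respectively.

Let $J(\sigma)$ be the principal symbol of $J_0+\sigma J_1$. In symbol computations we denote the components of $\Theta$ again by $f,l,g$. With $Z=\zeta-\sigma N$, we have, up to nonvanishing factors depending on $x$,
$$
\begin{aligned}
J(\sigma)\Theta&=\Lambda^{-1}\big(f\sigma N+l|N|^2Z+2g(N\cdot Z)N\big)&&\mbox{for P},\\
J(\sigma)\Theta&=\Lambda^{-2}\big(f\sigma+2gN\cdot Z\big)\,\zeta\times N+l\,j(\sigma)&&\mbox{for S}.
\end{aligned}\eqno{(2.7)}
$$
The form of $j(\sigma)$ will not matter.

Applied directly to $Y_P$, Lemma 2 would lose derivatives, because the front is characteristic. We therefore filter in $s$. For $\nu\in\{1,2,3\}$ and $Y$ supported in $s\ge0$, let
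$$
\TT_\nu Y=\Lambda(\ppp_s+\nu\Lambda)^{-1}Y=\int_{s'\le s}\Lambda e^{-\nu\Lambda(s-s')}Y(s')\,ds',\qquad \mathsf t(\sigma)=\frac{\Lambda}{\sigma+\nu\Lambda}.
$$
Since $\ep\le\frac12$ and $\vartheta$ increases, $\TT_\nu$ and $\Lambda^{-1}\ppp_s\TT_\nu$ are bounded for $\|\cdot\|_0$, uniformly in $\tau$. The identity $\TT_\nu=(1+(\nu'-\nu)\TT_\nu)\TT_{\nu'}$ shows that the norms $\|\TT_\nu^2Y\|_1$ are equivalent. Our $Y$ is a multiple of $\delta$ plus a function with a jump, so $\TT_\nu^2Y$ is continuous across $s=0$. We set
$$
\YY^2=\sum_k\big(\|\TT_1^2Y_{k,P}\|_1^2+\|\TT_1^2Y_{k,S}\|_1^2\big).
$$

For an $s$-independent operator $B$ we have $[B,\TT^j]=\TT^j[\TT^{-j},B]\TT^j$. Expanding $\TT^{-j}=(\nu+\Lambda^{-1}\ppp_s)^j$, we see that this is a sum of bounded operators applied to $\Lambda^i[\Lambda^{-i},B]\TT^j$, $i\le j$. Thus commuting with $\TT^j$ gains one order in $x$. In particular, for $j=2,3$,
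$$
\|[B_2+B_1\ppp_s,\TT^j]Y\|_0+\|\TT^j(B_1+B_0\ppp_s)Y\|_0+\tau\|[B_0,\TT^j]Y\|_1\le C\|\TT^2Y\|_1. \eqno{(2.8)}
$$
The explicit kernel also gives, for the restriction to $s>0$,
$$
\|\TT^j(h\delta^{(i)})\|_0\le C\|\Lambda^{i+1/2}h\|,\qquad j\ge1. \eqno{(2.9)}
$$

A \emph{filter} is a function $m(\sigma)=m_2\mathsf t(\sigma)^2+m_3\mathsf t(\sigma)^3$, attached to one wave, one mode and one $\nu$. The $m_j(x,\xi,\tau)$ are smooth row vectors, homogeneous of degree $0$ in $(\xi,\tau)$. On $\{\Lambda=1,\ \tau\ge0\}$ they are required to have compact support in $\{x\in O,\ \pp(-\nu\Lambda)\ne0\}$. We put $m(\ppp_s)=\sum_j\Op(m_j)\TT_\nu^j$ and
$$
d_i=-\Res_{\sigma=-\nu\Lambda}\frac{\sigma^im(\sigma)J(\sigma)}{\pp(\sigma)}\quad(i=0,1),\qquad
\Phi_m(\Theta)=c_*F_\ep(d_0\Theta,d_1\Theta).
$$
We identify $\Phi_m$ with its Hermitian matrix, which is a symbol of order $0$.

Given $M\ge1$, we take $\tau$ so large that $\ep=M\tau^{-1/2}\le\beta$ and
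$$
\int_0^\infty e^{j\tau(\ep s-\beta\vartheta(s))}ds\le1,\qquad j=1,2. \eqno{(2.10)}
$$
This is possible because the integrals are $O(\tau^{-1/2})$ for fixed $M$. In the rest of this section, $C$ is independent of $M$.
\medskip

\noindent{\bf Lemma 3.}
{\it For every filter $m$,
$$
C^{-1}\tau\|m(\ppp_s)Y\|_1^2+\tau\re(\Op(\Phi_m)\Theta,\Theta)\le CR^2,\qquad R^2=\YY^2+\|\Theta_S\|^2+\EE^2 .
$$}

\noindent{\bf Proof.}
For S we divide (2.6) by $\kappa$, so that in both modes the coefficient of $\ppp_s^2$ is constant. Let $L(\sigma)=\sum_{j=1}^3L_j\mathsf t(\sigma)^j$ be the principal part of $mJ/\pp$ at the pole $-\nu\Lambda$. The $L_j$ are symbols of order $-2$, supported where $m$ is. For $s>0$ we set
$$
u=m(\ppp_s)Y-u^\flat,\qquad u^\flat=\sum_j\Op(L_j)\TT^j(\Theta\delta).
$$
By (2.9), $\tau\|u^\flat\|_1^2\le C\|\Theta\|^2$. Note that $\|\Theta_P\|\le\|\Theta_S\|$.

We claim that $\|\pp(\ppp_s)u\|_0\le CR$. By (2.8), the commutator $[\pp(\ppp_s),m(\ppp_s)]Y$ and the terms with $Q,Q'$ contribute at most $C\YY$. The term with $J_2$ contributes at most $C\|\Theta\|$ by (2.10). The last term of (2.6) contributes at most $C\EE$ by (2.9). What remains is
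$$
m(\ppp_s)(J_0\Theta\delta+J_1\Theta\delta')-\pp(\ppp_s)u^\flat .
$$
We commute $J_0,J_1$ to the left of $\TT^j$, at the cost $C\|\Lambda^{-1/2}\Theta\|$. Then we use $\ppp_s\TT^j=\Lambda(\TT^{j-1}-\nu\TT^j)$. On $s>0$ the result is $\sum_{j=1}^3A_j\TT^j(\Theta\delta)$ with $A_j$ of order $0$. Since $mJ-\pp L$ is a polynomial in $\sigma$, the principal symbols of the $A_j$ vanish. So this sum is also bounded by $C\|\Lambda^{-1/2}\Theta\|$, and the claim follows.

The value and the $s$-derivative of $u^\flat$ at $s=0$ have the symbols $\Res L$ and $\Res\sigma L$. Also $m(\ppp_s)Y$ vanishes at $s=0$. Hence $u_0=\Op(d_0)\Theta$, and for S we have in addition
$$
u_1=\Op(d_1)\Theta+\Op(m_2)\Lambda^2e^{\tau\psi}y(\cdot,0).
$$
The last term has norm at most $C\tau^{-1}\EE$ by (2.5). The symbol calculus now gives
$$
\tau\int c_*F_\ep(u_0,u_1)\,dx=\tau\re(\Op(\Phi_m)\Theta,\Theta)+O(R^2),
$$
and Lemma 2 completes the proof. $\square$
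\medskip

We split the components of $\Theta$ as $(h,h')$. For P we take $h=l$ and $h'=(f,g)$. For S we take $h=(f,g)$ and $h'=l$.
\medskip

\noindent{\bf Lemma 4.}
{\it Let $\chi\in C_0^\infty(O)$. For each mode there are finitely many filters, independent of $\ep$, such that for all small $\ep\ge0$
$$
\sum_m\Phi_m(\Theta)\ge\ep\chi(x)^2|h|^2-C|h'|^2 .
$$}

\noindent{\bf Proof.}
We normalize $\Lambda=1$. Multiplying a filter by a real cut-off multiplies $\Phi_m$ by its square. By compactness it is therefore enough to obtain
$$
\sum_m\Phi_m(\Theta)\ge c\ep|h|^2-C|h'|^2,\qquad c>0, \eqno{(2.11)}
$$
near an arbitrary point $(x,\xi,\tau)$, with filters defined near that point. If $\zeta^2=0$, then $\tau>0$ and $N\cdot\zeta\ne0$ by (A1). Hence $\pp$ is never the zero polynomial, and for each wave we can choose $\nu$ with $\pp(-\nu)\ne0$.

{\bf First Step: The available Cauchy data.}
Let $\mathbf a$ be a row vector. For P, the filter $m=\mathbf a\mathsf t^2$ gives
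$$
d_0=\pp(-\nu)^{-2}\,\mathbf a\big(2(N\cdot\zeta)J(0)+\zeta^2\ppp_\sigma J\big).
$$
By (2.7), the coefficient of $l$ in the parenthesis is a nonzero multiple of $2(N\cdot\zeta)\zeta-\zeta^2N$. The square of this vector is $(\zeta^2)^2|N|^2$, and for $\zeta^2=0$ the vector equals $2(N\cdot\zeta)\zeta$. So it never vanishes, and we can arrange
$$
d_0\Theta=l+O(|h'|). \eqno{(2.12)}
$$

For S, let $\sigma_*,\sigma'$ be the two roots of $\pp$, possibly equal. The function $m=\mathbf a(\sigma-\sigma')\mathsf t^3$ has the form of a filter. The sum of all residues of $\sigma^imJ/\pp$ is zero, so
$$
(d_0\Theta,d_1\Theta)=\kappa^{-1}\mathsf t(\sigma_*)^3\,\mathbf aJ(\sigma_*)\Theta\ (1,\sigma_*). \eqno{(2.13)}
$$
If $\sigma_*\ne0$, then $2N\cdot\zeta=\zeta^2/\sigma_*-\kappa\sigma_*$. For $l=0$, (2.7) then becomes
$$
J(\sigma_*)\Theta=\sigma_*\big(\widetilde f+g\,\zeta^2/\sigma_*^2\big)\,\zeta\times N,\qquad \widetilde f=f-(c_P^{-2}+c_S^{-2})g. \eqno{(2.14)}
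$$
The combination $\widetilde f$ is the same for all waves.

{\bf Second Step: Points with $\zeta^2\ne0$.}
By continuity, (2.11) follows once $\sum\Phi_m$ is positive definite on $\{h'=0\}$ at the point itself, for $\ep=0$. We may thus take constant $m_2,m_3$. For P we have $q\ne0$, so (A1) provides a wave with $N_k\cdot q>0$. Then (2.2) and (2.12) suffice.

For S we find two waves with $\zeta\times N_j\ne0$, $\zeta\times N_k\neq0$, and roots $\sigma_j,\sigma_k$ of positive flux with $\sigma_j^2\ne\sigma_k^2$. This suffices by (2.13) and (2.14).

If $\tau>0$, we take the two waves in (A2). For each of them $\re(\zeta\times N)\neq0$, and the sum of the roots has real part $2\tau N\cdot\eta/\kappa>0$. We choose a root with positive real part; its flux is positive by (2.3). If $\sigma_j^2=\sigma_k^2$, then $\sigma_j=\sigma_k$, and so $N_j\cdot\zeta=N_k\cdot\zeta$. This contradicts (A2).

If $\tau=0$, we choose the sign with $\pm\xi\cdot\eta\ge0$ and take the two waves in (A3) for $\pm\xi$. Write $S_k(\pm\xi)=N_k-\xi/b_k$, and similarly for $j$. Then $ib_j$ and $ib_k$ are roots, with positive flux by (2.4). The numbers $b_j,b_k$ have the same sign, and $b_j=b_k$ would imply $N_j\cdot\xi=N_k\cdot\xi$.

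{\bf Third Step: Points with $\zeta^2=0$.}
Near such a point, each wave has in the mode S a small root $\sigma^0=\zeta^2/(2N\cdot\zeta)+O(|q|^2)$ and a second root $\sigma^1=-2N\cdot\zeta/\kappa+O(|q|)$. Both are smooth. By (2.3) and $\tau q=\re(\zeta^2\ooo\zeta)$,
$$
F_\ep(1,\sigma^0)=N\cdot q+2\ep|N\cdot\zeta|^2+O(|q|^2+\ep^2), \eqno{(2.15)}
$$
which has the same form as (2.2). Moreover $\zeta\times N\ne0$, since a nonzero multiple of a real vector has nonzero square. For $l=0$, (2.7) gives $J(0)\Theta=2g(N\cdot\zeta)\zeta\times N$.

Put $h_*=l$ for P and $h_*=g$ for S. Using (2.12), or (2.13) with $\sigma_*=\sigma^0$, we obtain for each wave a filter with
$$
d_0\Theta=h_*+O(|q||h|+|h'|).
$$
By (A1) there are locally smooth functions $a_k(x)>0$ with $\sum_ka_kN_k=0$, and $\sum_ka_k(N_k\cdot q)^2\ge c|q|^2$. We multiply the $k$-th filter by $(a_k(1+K_0N_k\cdot q))^{1/2}$. Here $K_0$ is a large constant, and we work where $K_0|N_k\cdot q|\le\frac12$. In the sum over $k$, the terms $a_k(N_k\cdot q)|h_*|^2$ cancel. Hence (2.2), (2.15) and Cauchy's inequality give, for small $\ep$,
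$$
\sum_m\Phi_m(\Theta)\ge c(K_0|q|^2+\ep)|h_*|^2-C|q|^2|h|^2-C|h'|^2,
$$
with $c,C$ independent of $K_0$. For P this is (2.11) if $K_0$ is large.

For S we add one filter (2.13) with $\sigma_*=\sigma^1$, for a wave with $N\cdot\eta>0$. By (2.3) and (2.14) it contributes at least $c|\widetilde f|^2-C|q|^2|h|^2-C|h'|^2$. Now $|h|^2$ is comparable to $|\widetilde f|^2+|g|^2$. We obtain (2.11) by taking first $K_0$ large and then the neighbourhood small. $\square$
\medskip

\noindent{\bf Proof of Proposition 1.}
Let $\chi\in C_0^\infty(O)$ equal $1$ near $K_1$, and set
$$
X_1=\|\Lambda e^{\tau\psi}l\|,\qquad X_2=\|\Lambda^2e^{\tau\psi}(f,g)\|.
$$
For each wave and mode, write $\chi=\sum_i\chi_i(x,\xi,\tau)$ so that $\pp(-\nu_i\Lambda)\ne0$ on the support of $\chi_i$. We apply Lemma 3 to $\chi_i\mathsf t^2$ times each coordinate row vector. This gives
$$
\|\Op(\chi_i)\TT_{\nu_i}^2Y\|_1^2\le C(\|\Theta\|^2+\tau^{-1}R^2).
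$$
By (2.8) and the equivalence of the norms, we can replace $\nu_i$ by $1$. Also $(1-\chi)\TT_1^2Y=[\TT_1^2,\chi]Y$ has norm $O(\tau^{-1}\YY)$. Summing and absorbing, we obtain
$$
\YY^2\le R^2\le C(X_1^2+X_2^2+\EE^2). \eqno{(2.16)}
$$

Next we sum Lemma 3 over the filters of Lemma 4. The sharp G\aa rding inequality and $\|(1-\chi)\Theta\|\le C\tau^{-1}\|\Theta\|$ yield
$$
\tau\ep\|h\|^2\le C(\tau\|h'\|^2+R^2).
$$
For P we have $\|h'\|\le\tau^{-1}X_2$. Since $\tau\ep=M\sqrt\tau$, the two modes give
$$
M\sqrt\tau\,X_1^2\le C(X_1^2+X_2^2+\EE^2),\qquad M\sqrt\tau\,X_2^2\le C(\tau X_1^2+X_2^2+\EE^2).
$$
The second inequality implies $X_2^2\le CM^{-1}\sqrt\tau X_1^2+C\EE^2$. We insert this in the first, and fix $M$ large and then $\tau_0$ large. Together with (2.16), we get $X_1+X_2+\YY\le C\EE$.

It remains to estimate $w$. Let $W=\TT_1^2(e^{\tau\psi}wH)$, so that $\ppp_sW=\TT_1^2Y_P$ and
$$
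e^{\tau\psi}wH=W+2\Lambda^{-1}\ppp_sW+\Lambda^{-2}\ppp_s^2W .
$$
Since $\vartheta(s)-\vartheta(s')\ge\vartheta(s-s')$ for $s\ge s'\ge0$, Young's inequality and (2.10) give $\|W\|_0\le\|\ppp_sW\|_0$. Hence $\|e^{\tau\psi}w\|_0\le C\YY$. $\square$

\section{Proof of Theorem 1}

We may assume that $d$ is small and positive. Indeed, the argument works with any upper bound in place of $d$.

{\bf First Step: Linearization and cut-off.}
We compare the two waves at equal times after their own fronts. Set
$$
\theta=\mm'-\mm,\qquad a=\alpha'-\alpha,\qquad v=V'-V,\qquad w=v-a\,\ppp_sV .
$$
Replacing $\alpha$ by $\alpha+a$ changes $\PP$ into $\PP+[a,\PP]\ppp_s+\frac12[a,[a,\PP]]\ppp_s^2$. Let $\PP_\theta'$ be the operator obtained from $\PP_\theta$ in the same way.

Since $\PP(VH)=0$, we have $[a,\PP]\ppp_s(VH)=-\PP(a\ppp_s(VH))$. Also $\ppp_s(VH)=(\ppp_sV)H$. The equation for $U'$ therefore reads
\begin{align*}
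\PP(wH)+\PP_\theta(VH)={}&-[a,\PP]\ppp_s(vH)-\tfrac12[a,[a,\PP]]\ppp_s^2(V'H)\\
&-\PP_\theta(vH)-(\PP_\theta'-\PP_\theta)(V'H).
\end{align*}
On the right, operators of second order act on functions which are continuous at $s=0$. So the right-hand side has the form $EH+E'\delta$. Each of its terms has at least two factors among the derivatives of $\theta,a,v$ of order at most $2$. The eikonal equations give
$$
2N\cdot\nabla a=\frac{f-(l+2g)|\nabla\alpha'|^2}{\lambda+2\mu}-|\nabla a|^2 . \eqno{(3.1)}
$$

By (1.3) we can choose $T_1<T_2<T_3<T$ with $\max_K\psi-r_0<\beta\vartheta(T_1)$. Let $\chi_1\in C_0^\infty(O)$ equal $1$ near $K$, and let $K_1$ be its support. Let $\chi_2(s)$ equal $1$ for $s\le T_1$ and $0$ for $s\ge T_2$. We set
$$
\mathcal Z=\big(\chi_1\theta,\ \chi_1a_k,\ \chi_1\chi_2w_k\big)_k,\qquad \va=\psi-\beta\vartheta(s).
$$
Then $\chi_1\theta$, $\chi_1\chi_2w_k$ and $\chi_2V_k$ satisfy (2.1), with new errors $E_k,E_k'$ supported in $K_1\times[0,T_2]$. By (3.1),
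$$
|N_k\cdot\nabla(\chi_1a_k)|\le C|\chi_1\theta|+|E_k''|,\qquad E_k''=a_kN_k\cdot\nabla\chi_1-\tfrac12\chi_1|\nabla a_k|^2 .
$$
We regard $E_k'$ and $E_k''$ as functions on $s=0$. Where $\chi_1\chi_2\equiv1$ locally, all errors and their derivatives up to order $3$ are bounded by $C|\mathcal Z|_5^2$.

The remaining points of $K_1\times[0,T_2]$ with $\va\ge r_0$ lie over a compact subset of $\omega$, by the choice of the cut-offs. We claim that there the errors and their derivatives up to order $3$ are bounded by $Cd^{1/2}$. Between the two fronts exactly one wave is nonzero, and it grows linearly from its front. Hence $\int_\omega|a|^3dx\le Cd^2$. If $|a(x)|<T-T_3$ and $s\le T_3$, then
$$
|v(x,s)|\le|U'-U|(x,\alpha(x)+s)+C|a(x)|,
$$
and otherwise $|v|\le C|a|$ trivially. Thus $a$ and $v$ are $O(d^{2/3})$ in $L^2(\omega\times(0,T_3))$, while $\theta=0$ in $\omega$. Interpolation with the $C^{n_0}$ bound proves the claim.

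Finally, $N\cdot\eta\ne0$. Integrating $(N\cdot\eta)N\cdot\nabla(e^{2\tau\psi}u^2)$ by parts, we obtain, for large $\tau$ and $u$ supported in $K_1$,
$$
\tau\|e^{\tau\psi}u\|\le C\|e^{\tau\psi}N\cdot\nabla u\|. \eqno{(3.2)}
$$
This is a stationary form of the Carleman estimate for transport equations in \cite[Proposition 1]{CFGY}.

{\bf Second Step: Application of the Carleman estimate.}
We set
$$
I=\|e^{\tau\va_\ep}\mathcal Z\|_{L^2(O\times(0,T))},\qquad D(r)=\|\mathcal Z\|_{L^2((O\times(0,T))\cap\{\va>r\})}.
$$
Since $\nabla\psi\ne0$, each $z\in K_1\times[0,T_2]$ is the vertex of a truncated convex cone $\Gamma_z\subset O\times[0,T]$ of fixed shape, pointing nearly along $\nabla\psi$, such that
$$
s(z')\ge s(z),\qquad \va(z')\ge\va(z)+c|z'-z|\qquad\mbox{for }z'\in\Gamma_z .
$$
In particular $\va_\ep\ge\va_\ep(z)$ on $\Gamma_z$. Let $\Gamma$ be such a cone, or a half-size copy inside it. For large $n_0$, the Gagliardo--Nirenberg inequality gives
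$$
\sup_\Gamma|\mathcal Z|_{28}\le C\|\mathcal Z\|_{L^2(\Gamma)}^{3/4}. \eqno{(3.3)}
$$
Consequently
$$
e^{\tau\va_\ep(z)}|\mathcal Z|_5^2(z)\le CD(r)^{1/2}I\qquad\mbox{if }\va(z)>r .
$$
Where $\va\le r$, the errors are bounded and $\tau\va_\ep\le\tau r+MT\sqrt\tau$. Proposition 1, (2.10) and (3.2) for $u=\chi_1a_k$ now give, for $r\ge r_0$,
$$
I\le C\tau^3\big(D(r)^{1/2}I+e^{\tau r+MT\sqrt\tau}+e^{C\tau}d^{1/2}\big).
$$
Moreover $I\ge e^{\tau(r+h)}D(r+h)$. Hence, for large $\tau$, $r\ge r_0$ and $h>0$,
$$
D(r)\le\tau^{-7}\quad\Longrightarrow\quad D(r+h)\le C\tau^3\big(e^{-\tau h+MT\sqrt\tau}+e^{C\tau}d^{1/2}\big). \eqno{(3.4)}
$$

{\bf Third Step: Iteration.}
Fix a large $\tau_1$ and put $h_1=\tau_1^{-1/4}$. Let $\tau_*=c_1\log(1/d)$, with $c_1>0$ so small that $C\tau^3e^{C\tau}d^{1/2}\le d^{1/4}$ for $\tau\le\tau_*$. For $\tau_1\le\tau\le\tau_*$ and small $d$, (3.4) shows that
$$
D(r)\le\tau^{-7}\quad\Longrightarrow\quad D(r+\tau^{-1/4})\le(2\tau)^{-7}.
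$$
We apply this with $\tau=2^j\tau_1$ and use $\sum_{j\ge0}2^{-j/4}<7$. Thus $D(r)\le\tau_1^{-7}=h_1^{28}$ implies $D(r+7h_1)\le\tau_*^{-7}$. One more application of (3.4), with $\tau=\tau_*$ and $h=h_1$, gives $\gamma\in(0,1)$ such that
$$
r\ge r_0,\quad D(r)\le h_1^{28}\quad\Longrightarrow\quad D(r+8h_1)\le d^\gamma . \eqno{(3.5)}
$$

On the other hand, let $\va(z)>r-9h_1$. Then $\Gamma_z\cap\{\va>r\}$ contains a half-size copy of $\Gamma_z$ whose vertex is within $Ch_1$ of $z$. By (3.3) and Taylor's formula,
$$
D(r-9h_1)\le C\big(D(r)^{3/4}+h_1^{29}\big), \eqno{(3.6)}
$$
with $C$ independent of $h_1$. We choose $\tau_1$ so that $Ch_1\le\frac12$ and $r_0+9h_1<r_1$.

For small $d$, (3.5) and (3.6) show that $D(r)\le d^\gamma$ implies $D(r-h_1)\le d^\gamma$, as long as $r-9h_1\ge r_0$. Since $D(r)=0$ for large $r$, finitely many steps give $D(r)\le d^\gamma$ for a fixed $r<r_1$. The function $\theta$ does not depend on $s$, and $\chi_1\theta=\theta$ on $\{\psi>r_1\}$. This proves Theorem 1. $\square$

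\section{Proof of Theorem 2}

We use two known results.

First, $P_\mm$ is a system of real principal type \cite{Ra1}. By \cite{De}, the set $WF(U)\setminus WF(P_\mm U)$ is therefore characteristic and invariant under the bicharacteristic flows of $g_P$ and $g_S$.

Second, a solution to the isotropic Lam\'e system with smooth time-independent coefficients has unique continuation across non-characteristic surfaces \cite{EINT}. Thus a solution in $G\times\R$, with $G$ open and connected, vanishes if it vanishes in $G_0\times\R$ for some nonempty open $G_0\subset G$. By mollification in $t$ and elliptic regularity, this applies to distributions.

{\bf First Step: The total wave near a regular point.}
Away from the point of explosion, $WF(U)$ is the flow-out of the conormal bundle of the incident front along the rays. For an explosion we use here that $U=U^{in}$ for small $t$, and that the source has no characteristic singularities for $t>0$. By finite speed of propagation, $U=0$ for $t<\alpha(x)$. Hence
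$$
\alpha(x)=\min\{t;\ (x,t)\in\operatorname{supp}U\}. \eqno{(4.1)}
$$

Let $x_0$ be regular. We show that $U$ is a P wave of some duration near $x_0$. The function $\alpha$ is smooth in a thin tube of rays around the first ray to $x_0$. In this tube we use the classical ray series \cite{KK}. Write $\PP=M_2\ppp_s^2+M_1\ppp_s+M_0'$, where $M_2=(\lambda+\mu)(|N|^2I-N\otimes N)$. We solve
$$
M_2V^{(j+1)}+M_1V^{(j)}+M_0'V^{(j-1)}=0\quad(j\ge0),\qquad V^{(-1)}=V^{(0)}=0 .
$$
At each stage the part of $V^{(j)}$ orthogonal to $N$ is determined algebraically. The part along $N$ solves a linear transport equation along the rays, with initial value taken from $U^{in}$. For $j=1$ this equation is homogeneous, so $V^{(1)}=AN$ with $A\ne0$.

Let $\widetilde V\sim\sum_jV^{(j)}s^j/j!$ be a Borel sum and $\widetilde U=\widetilde VH$. Then $P_\mm\widetilde U$ is smooth, and $U-\widetilde U$ is smooth near the initial part of the ray in space-time. Over $(x_0,\alpha(x_0))$, the wave front sets of $U$ and $\widetilde U$ contain only covectors belonging to this ray. By propagation, $U-\widetilde U$ is smooth near that point. Since it vanishes for $t<\alpha$, the assertion follows.

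{\bf Second Step: Regularity in the second medium.}
Let $\theta=\mm'-\mm$, and suppose that the theorem is false. Then $\psi$ attains a maximum $r>r_0$ on $\operatorname{supp}\theta$, at some point $x_0$.

By uniqueness for the exterior Dirichlet problem, $U_k=U_k'$ outside $\ooo B$. By unique continuation, $U_k=U_k'$ in $G\times\R$, where $G$ is the unbounded component of $\R^3\setminus\operatorname{supp}\theta$. Following $\nabla\psi$ until it leaves $\ooo B$, we see that $G$ contains all points near $x_0$ with $\psi>r$. By (4.1) and continuity, $\alpha_k(x_0)=\alpha_k'(x_0)$.

Take a wave of the admissible subfamily at $x_0$, and put $t_0=\alpha(x_0)$. We claim that $x_0$ is also regular for $U'$. Let $\Gamma$ be any ray of $\mm'$ which reaches $x_0$ at time $t_0$. The media agree to infinite order at $x_0$. So, by (i), $\Gamma(t)$ lies in $\{\psi>r\}$ for all $t$ close to $t_0$ on at least one side.

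Near such a point $(\Gamma(t),t)$ we have $WF(U')=WF(U)$, and by the First Step this is the conormal bundle of $\{t=\alpha(x)\}$. Hence $\Gamma$ and the neighbouring rays of $\mm'$ have momentum $\nabla\alpha(x)$ there. Letting $t\to t_0$, we find that $\Gamma$ has momentum $\nabla\alpha(x_0)$ at $x_0$, so $\Gamma$ is unique.

Furthermore, every variation $(\delta x,\delta\xi)$ of position and momentum, with respect to the ray and the time, satisfies $\delta\xi=(\nabla^2\alpha)\delta x$ for these $t$. By continuity this holds at $t_0$. A nontrivial variation has $(\delta x,\delta\xi)\ne0$, and therefore $\delta x\ne0$. Thus $x_0$ is not focal, which proves the claim.

{\bf Third Step: Application of Theorem 1.}
The waves of the subfamily are now P waves in both media, with a common duration $T$, in a small ball $O$ centred at $x_0$. Set
$$
\psi_1=e^{L\psi}-\delta_1|x-x_0|^2 .
$$
We take $L$ large, then $\delta_1>0$ small, and then shrink $O$. By (i), (ii) and the openness of admissibility, $\psi_1$ satisfies the hypotheses of Theorem 1.

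Let $\omega=O\cap\{\psi>r\}$, so that $d=0$. We use the levels $\psi_1(x_0)-2\delta_2$ and $\psi_1(x_0)-\delta_2$. On the corresponding set $K$ we have $\delta_1|x-x_0|^2\le2\delta_2$ and $\psi_1\le\psi_1(x_0)$. So (1.3) holds for small $\delta_2>0$. Theorem 1 gives $\theta=0$ near $x_0$, which contradicts $x_0\in\operatorname{supp}\theta$. $\square$
\medskip

\noindent{\bf Proof of the Corollary.}
(a) A ray which leaves $B_1$ never returns. By simplicity, every $x\in\ooo B$ is therefore regular for every explosion on $\ppp B_1$, and every direction at $x$ is that of a ray from such an explosion. After a rotation, the Example provides four explosions which satisfy (ii) at $x$, and hence near $x$. Finitely many of these neighbourhoods cover $\ooo B$, and Theorem 2 applies with $r_0<\min_{\ooo B}\psi$.

(b) Take $\eta$ as in the Example and $\psi=\eta\cdot x+\delta_1|x|^2$ with small $\delta_1>0$. Then (i) and (ii) hold for $\mm_0$ on $\ooo B$. If $\mm$ is $C^2$-close to $\mm_0$, its ray maps are $C^1$-close to those of $\mm_0$ on bounded sets. So every point of $\ooo B$ remains regular, and (i) and (ii) persist. $\square$

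\section{Closing remarks}

{\bf \S 5.1. The number of waves.}
Condition (A1) requires at least four waves, so four is the least number for our method. At the points with $\zeta^2=0$, formula (2.14) yields the same combination $\widetilde f$ for every wave. There we recover $g$ and $l$ only through the cancellation $\sum_ka_kN_k=0$ and the shift $\ep s$ of the weight. We do not know whether fewer waves suffice for general media. For comparison with a homogeneous medium, \cite{LMOSZ} needs only two.

{\bf \S 5.2. The observation time and the foliation.}
Theorem 1 uses a finite time interval, while Theorem 2 uses all times. The latter enter through unique continuation in the region already determined, which lets the admissible subfamily change from point to point. We assume that one foliation is convex for both speeds, because (2.6) couples the two modes under the same weight. Separate foliations, which suffice when the whole Dirichlet-to-Neumann map is known, are not covered.

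\end{document}
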